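# A short proof of the Bartoszyński–Just–Scheepers 2-tactic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszyński, Just and Scheepers proved that player TWO can win the strongly monotonic meager–nowhere dense game on ℝ, and the Banach–Mazur game on Debs' space, while remembering only the opponent's last two moves. We give a short, self-contained proof. It uses one lemma about a perturbed middle-thirds Cantor set, and the winning tactic is a single formula.

## 1. Introduction

The words *closed*, *dense*, *meager* and so on refer to the usual topology of ℝ. Intervals have positive length. The players ONE and TWO play innings $n=0,1,2,\dots$. A *2-tactic* for TWO is a strategy that depends only on ONE's last two moves (on ONE's only move, in inning 0). It sees neither the inning number nor TWO's own earlier moves.

**The covering game** $SMG(J_{\mathbb R})$. In inning $n$, ONE plays a meager set $M_n\subseteq\mathbb R$ and TWO replies with a nowhere dense set $T_n$. ONE must obey the rule $M_n\cup T_n\subseteq M_{n+1}$. TWO wins if $\bigcup_n M_n=\bigcup_n T_n$.

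**The Banach–Mazur game** $BM(\mathbb R,\sigma)$. Let $\sigma$ be the topology consisting of the sets $U\setminus M$ with $U$ open and $M$ meager. ONE and TWO alternately choose nonempty $\sigma$-open sets $O_0\supseteq V_0\supseteq O_1\supseteq V_1\supseteq\cdots$. TWO wins if $\bigcap_n O_n\ne\emptyset$.

The space $(\mathbb R,\sigma)$ is one of Debs' examples in which TWO has a winning strategy, but none that depends only on ONE's last move [D]. Scheepers [S1] introduced the covering game to study it. Both games were first known to have winning 2-tactics under additional set-theoretic hypotheses. The main result of [BJS] removes those hypotheses.

**Theorem** ([BJS, Corollaries 27 and 43]; numbering follows the arXiv version). *In ZFC:*

*(a) TWO has a winning 2-tactic in $SMG(J_{\mathbb R})$.*

*(b) TWO has a winning 2-tactic in $BM(\mathbb R,\sigma)$.*

### Previous work

The proof in [BJS] has five stages.

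1. It codes a cofinal family of meager sets by reals chopped into blocks, and characterizes inclusion between the coded sets.
2. It shows that this family has a coherent decomposition and an order-preserving map into $({}^\omega\omega,\ll)$. Stages 1 and 2 run from Proposition 8 to Theorem 14.
3. It uses a negative partition relation from [S2] to win an auxiliary game played on that family (Theorem 17 and Corollary 18).
4. It transfers the tactic to the covering game (Theorem 26 and Corollary 27).
5. It deduces (b) from (a) by citing [S1, Theorem 22].

Stage 1 now has a streamlined textbook treatment [B, §5]. Apart from that improvement, I know of no simpler ZFC proof.

Galvin's general 2-tactic theorem (proved in [BDMY]) and its extensions by Soyarslan and Önal [SÖ1, SÖ2] assume special π-bases. Brian, Dow, Milovich and Yengulalp [BDMY] obtain such π-bases for $T_3$ spaces from $\mathrm{GCH}+\square$. For $(\mathbb R,\sigma)$, Galvin's hypothesis fails if every union of $\aleph_1$ meager sets is meager, so his theorem does not give (b) in ZFC.

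### What is new

The contribution is the proof in Section 2. It replaces stages 1–4 by one elementary lemma and the explicit tactic (2) below. It needs no coding of meager sets, dominating functions, partition relation or auxiliary game. Beyond compactness, its only outside ingredient is the Baire category theorem.

The idea is to cover each meager set by numbered periodic layers. TWO arranges that the layer number of any point she has not yet covered drops in every inning. This also gives a deadline: the $k$-th layer of a move is covered within $k$ further innings, whatever ONE does.

Comparing two decompositions from some index onward is the coherence idea of [BJS]. Here the comparison is shifted by one index, and this makes the partition relation unnecessary. The lemma is a Tukey reduction of the kind used by Fremlin [F] to compare the nowhere dense and meager ideals (see also [BHH]), and I claim no priority for the existence of such reductions. The implication (a)⇒(b) is due to Scheepers; we prove it in full.

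Section 2 is the entire proof of the Theorem. For completeness, an appendix gives short proofs of the intermediate results of [BJS] from stages 1–3, which Section 2 bypasses.

## 2. Proof of the Theorem

### Layers

For each meager set $M$, fix compact nowhere dense sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$ whose union contains $M$. Define the *layers* of $M$ by
$$M^k=F_k+3^{-k}\mathbb Z .$$
Each $M^k$ is closed and nowhere dense, being a locally finite union of translates of $F_k$. Moreover
$$\emptyset=M^0\subseteq M^1\subseteq\cdots,\qquad M\subseteq\bigcup_k M^k .$$

**Lemma.** *For every meager set $M$ there is a nowhere dense set $K(M)$ such that every meager set $N\supseteq K(M)$ satisfies $M^{k+1}\subseteq N^k$ for all sufficiently large $k$.*

*Proof.* Start with $[0,1]$, the only interval of level 0. From the middle third of each interval of level $k$, delete an open interval that misses $M^{k+1}$. The two remaining closed intervals have level $k+1$. The intervals of level $k$ are pairwise disjoint, with lengths between $3^{-k}$ and $(2/3)^k$. So the points that are never deleted form a nonempty compact nowhere dense set $K=K(M)$.

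Since the layers increase, no point of $M^{k+1}$ is deleted from an interval of level $k$ or higher. Hence
$$I\cap M^{k+1}\subseteq K\quad\text{for every interval } I \text{ of level } k. \tag{1}$$

Now let $N\supseteq K$ be meager. The closed sets $N^j$ cover $K$. By the Baire category theorem in $K$, there are an index $j$ and an open set $W$ with $\emptyset\ne W\cap K\subseteq N^j$. For all large $k\ge j$, the set $W$ contains an interval $I$ of level $k$, namely the one containing a fixed point of $W\cap K$. By (1),
$$I\cap M^{k+1}\subseteq W\cap K\subseteq N^k .$$
Both $M^{k+1}$ and $N^k$ have period $3^{-k}$, and $I$ has length at least $3^{-k}$. Therefore $M^{k+1}\subseteq N^k$. ∎

### Proof of (a)

Define a 2-tactic $\tau$ by $\tau(M)=K(M)$ and, when $K(M)\subseteq N$,
$$\boxed{\ \tau(M,N)=K(N)\ \cup\ \bigcup_{k\ge0}\bigl(M^{k+1}\setminus N^k\bigr).\ } \tag{2}$$
By the Lemma, only finitely many terms of the union are nonempty, so $\tau(M,N)$ is nowhere dense. For all other pairs put $\tau(M,N)=K(N)$.

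Consider a play in which TWO follows $\tau$. Then $K(M_n)\subseteq T_n\subseteq M_{n+1}$, so $T_{n+1}$ is given by (2). Thus
$$M_n^{k+1}\subseteq T_{n+1}\cup M_{n+1}^{k}\qquad\text{for all } n,k\ge 0 .$$
Iterating this until the upper index reaches 0 gives
$$M_n^k\subseteq T_{n+1}\cup\dots\cup T_{n+k},$$
because $M_{n+k}^0=\emptyset$. Hence $\bigcup_n M_n\subseteq\bigcup_n T_n$. The reverse inclusion follows from the rules. ∎

Note that the rule $M_n\subseteq M_{n+1}$ was not used.

### Proof of (b)

For each nonempty $\sigma$-open set $O$, fix an open interval $I(O)$ such that $I(O)\setminus O$ is meager. When ONE plays $O_n$, put
$$I_n=I(O_n),\qquad M_n=(I_n\setminus O_n)+\mathbb Q,\qquad T_n=\tau(M_{n-1},M_n),$$
with $T_0=\tau(M_0)$. Then $M_n$ is meager and $T_n$ is nowhere dense. Let $J_n$ be the first open interval with rational endpoints, in a fixed enumeration, such that $\overline{J_n}\subseteq I_n\setminus T_n$. TWO plays
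$$V_n=J_n\setminus\bigl((M_n\cup T_n)+\mathbb Q\bigr).$$
This set is $\sigma$-open, dense in $J_n$ by Baire's theorem, and contained in $I_n\setminus M_n\subseteq O_n$. So it is a legal move, and it depends only on $O_{n-1}$ and $O_n$.

We check that $M_n\cup T_n\subseteq M_{n+1}$. Given $x\in M_n\cup T_n$, choose $q\in\mathbb Q$ with $x+q\in I_{n+1}$. Then $x+q\notin V_n$, so $x+q\in I_{n+1}\setminus O_{n+1}$, and hence $x\in M_{n+1}$. Thus $M_0,T_0,M_1,T_1,\dots$ is a play of the covering game in which TWO follows $\tau$. By the proof of (a), $\bigcup_n M_n=\bigcup_n T_n$.

The nonempty compact sets $\overline{V_n}=\overline{J_n}$ decrease, so they have a common point $z$. It lies in every $I_n$ and in no $T_n$, hence in no $M_n$. Therefore $z\in I_n\setminus M_n\subseteq O_n$ for every $n$, and TWO wins. ∎

## Appendix. The intermediate results of [BJS]

Nothing here is needed for the Theorem. The constructions are those of [BJS], with shorter verifications. In particular, making blocks begin and end with the digit 1 removes the case analysis in their Proposition 8.

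Let $\mathcal I$ be an ideal and $\mathcal A$ a family of countable unions of members of $\mathcal I$, with no maximal element. A *coherent decomposition* writes each $A\in\mathcal A$ as an increasing union of sets $A(r)\in\mathcal I$, $r<\omega$, so that $A\subsetneq B$ implies $A(r)\subseteq B(r)$ for all large $r$. In the game $MG(\mathcal A,\mathcal I)$, ONE plays $A_0\subsetneq A_1\subsetneq\cdots$ from $\mathcal A$. TWO plays members of $\mathcal I$ and wins if they cover $\bigcup_n A_n$. A *$k$-tactic* depends only on ONE's last $k$ moves.

**Proposition A** ([BJS, Theorem 17]). *Let $k\ge2$ and let $\mathcal A$ have a coherent decomposition. Suppose there is a colouring $c:[\mathcal A]^k\to\omega$ such that the colours $c(A_{n-k+1},\dots,A_n)$ are unbounded along every strictly increasing sequence in $\mathcal A$. Then TWO has a winning $k$-tactic in $MG(\mathcal A,\mathcal I)$.*

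*Proof.* TWO plays $\emptyset$ until she sees $k$ moves. Then she plays $A_n(m_n)$, where $m_n$ is the least $m\ge c(A_{n-k+1},\dots,A_n)$ such that $A_{n-1}(r)\subseteq A_n(r)$ for all $r\ge m$.

If she loses, some point $x\in A_i(r)$ with $i\ge k$ is never covered. Suppose $n>i$ and $x\in A_{n-1}(r)$. Then $m_n<r$, since otherwise $x\in A_{n-1}(m_n)\subseteq A_n(m_n)$. Consequently $x\in A_n(r)$. By induction $m_n<r$ for all $n>i$, so the colours are bounded, a contradiction. ∎

Write $f\ll g$ if $g(i)-f(i)\to\infty$.

**Proposition B** ([BJS, Theorem 14 and Corollary 18]). *Some cofinal family $\mathcal A$ of meager subsets of $\mathbb R$ has a coherent decomposition into nowhere dense sets and an order-preserving map $(\mathcal A,\subsetneq)\to({}^\omega\omega,\ll)$. TWO has a winning 2-tactic in $MG(\mathcal A,\mathcal I)$, where $\mathcal I$ is the nowhere dense ideal.*

*Proof.* The digit of $x$ in position $p\ge0$ is $\lfloor 3^{p+1}x\rfloor \bmod 3$. A *pattern* $w$ is a sequence of finite ternary words $w_0,w_1,\dots$, each beginning and ending with 1. The words are written consecutively from position 0, so that $w_j$ occupies an interval of positions $[f_w(j),f_w(j+1))$. Say that $x$ *shows* $w_j$ if its digits in those positions spell $w_j$. The sets
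$$A_w(r)=\{x: x\text{ shows no } w_j \text{ with } f_w(j)\ge r\}$$
increase with $r$. They are nowhere dense, since every interval has a subinterval whose points all show one such $w_j$. Let $\mathcal A$ consist of the sets $A_w=\bigcup_r A_w(r)$, with one pattern fixed for each member.

*Cofinality.* Given a meager set $M$, choose the words recursively. With $r=f_w(j)$, choose $w_j$ so that no point of $M^r\cap[0,3^{-r})$ shows it. This is possible because $M^r$ is nowhere dense. By periodicity, no point of $M^r$ shows $w_j$. Hence $M\subseteq A_w$.

*Coherence.* Suppose $A_w\subseteq A_v$. We claim that, for all large $i$, the word $v_i$ contains some word $w_{j(i)}$ in that word's own positions. Otherwise choose infinitely many $v_i$ that contain none, so far apart that no $w_j$ overlaps two of them. Let $x$ show the chosen words and have digit 0 elsewhere. If $x$ showed some $w_j$, both ends of $w_j$ would lie in chosen words, and hence in the same one. That word would then contain $w_j$. So $x\in A_w\setminus A_v$, a contradiction. The claim gives $A_w(r)\subseteq A_v(r)$ for all large $r$.

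*Order.* The indices $j(i)$ strictly increase. If $j(i+1)=j(i)+1$ for all large $i$, then eventually $v_i$ and $w_{j(i)}$ occupy the same positions, and $A_v=A_w$. So $A_w\subsetneq A_v$ implies $j(i)-i\to\infty$. For large $i$,
$$f_v(i+1)-f_w(i+1)\ \ge\ f_w(j(i)+1)-f_w(i+1)\ \ge\ j(i)-i,$$
and thus $f_w\ll f_v$.

*The tactic.* Colour $A_w\subsetneq A_v$ by $m+f_v(m)$, where $m$ is least such that $f_w(i)<f_v(i)$ for all $i\ge m$. Suppose the colours are bounded along an increasing sequence, with associated functions $f_0\ll f_1\ll\cdots$. Then some largest value $m$ occurs infinitely often. The numbers $f_n(m)$ are eventually strictly increasing, and $m+f_n(m)$ is the colour for infinitely many $n$. This is a contradiction, so Proposition A applies. ∎

## References

[B] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010, 395–489.

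[BDMY] W. Brian, A. Dow, D. Milovich and L. Yengulalp, *Telgársky's conjecture may fail*, Israel J. Math. 242 (2021), 325–358; arXiv:1912.03327.

[BHH] B. Balcar, F. Hernández-Hernández and M. Hrušák, *Combinatorics of dense subsets of the rationals*, Fund. Math. 183 (2004), 59–80.

[BJS] T. Bartoszyński, W. Just and M. Scheepers, *Covering games and the Banach–Mazur game: k-tactics*, Canad. J. Math. 45 (1993), 897–929; arXiv:math/9207203.

[D] G. Debs, *Stratégies gagnantes dans certains jeux topologiques*, Fund. Math. 126 (1985), 93–105.

[F] D. H. Fremlin, *The partially ordered sets of measure theory and Tukey's ordering*, Note Mat. 11 (1991), 177–214.

[S1] M. Scheepers, *Meager-nowhere dense games (I): n-tactics*, Rocky Mountain J. Math. 22 (1992), 1011–1055.

[S2] M. Scheepers, *A partition relation for partially ordered sets*, Order 7 (1990), 41–64.

[SÖ1] S. Soyarslan and S. Önal, *Noetherian π-bases and Telgársky's conjecture*, arXiv:2212.05508.

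[SÖ2] S. Soyarslan and S. Önal, *An extension of Galvin's theorem related to the Banach–Mazur game*, arXiv:2610.26643.
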